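\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathbb T_L}
\newcommand{\DD}{\mathscr D}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
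\newcommand{\dG}{\mathrm d\Gamma}

\title{A short proof of the Lieb--Robinson bound\\ for one-dimensional continuum fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemm, Lu and Singh recently proved a Lieb--Robinson bound (LRB) for non-relativistic fermions on a circle, with a smooth repulsive pair interaction and no ultraviolet cutoff. The hard part of their proof is to propagate local momentum moments uniformly in the volume. We give a short, self-contained proof of the same theorem, with the same hypotheses and exponents, in which no local moment is propagated. We follow only one translation-invariant Sobolev norm in time. The local moments are used once, at time zero, after a dyadic decomposition of the evolved observable.
\end{abstract}

\section{Introduction and main results}\label{sec:main}

A local perturbation of a large quantum system needs time to be felt far away. A \textit{Lieb--Robinson bound (LRB)} \cite{LR72} makes this quantitative: it estimates the commutator of an evolved local observable with a distant one, uniformly in the size of the system. For spin systems and lattice fermions, such bounds yield the infinite-volume dynamics, exponential clustering in gapped ground states, and much else; see \cite{HK06,NS06,NSY18} and the review \cite{CLY23}.

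The usual proofs need a lattice and bounded interactions. Two lines of work beyond this setting are relevant here.
\begin{itemize}
\item[(i)] For lattice bosons, LRBs hold in states of controlled density \cite{KS21,YL22,KVS24}. Simpler proofs were later given in \cite{LR26,EL26}.
\item[(ii)] For continuum fermions, LRBs hold in operator norm if the interaction is regularized in the ultraviolet \cite{GNRS20,HLS25} or built from a localized frame \cite{BDN25}. For obstructions to an operator-norm theory without regularization, see \cite{Sie26}.
\end{itemize}
Recently, Lemm, Lu and Singh \cite{LLS26} obtained the first LRB for the unregularized Hamiltonian
\begin{equation}\label{eq:H}
 H_N=-\sum_{i=1}^N\partial_i^2+V,\qquad V=\sum_{1\le i<l\le N}W(x_i-x_l),
\end{equation}
of fermions in one dimension. To our knowledge, theirs is the only proof so far. It transfers the dynamics to a ``pseudolattice'' of overlapping intervals. It controls fast particles by a new family of weights in position and momentum, the momentum-adapted localization observables (MALOs).

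Here we prove their theorem without either construction. This also removes the weighted commutator estimates, the unbounded auxiliary Hamiltonian, and the appeal to a known lattice LRB. We first state the results and then explain the argument, and what it owes to earlier work, in Section~\ref{ssec:strategy}.

\subsection{Setup}

Fix $r_0>0$ and let $L\ge16(r_0+3)$ be an integer. On $\TT=\mathbb R/L\mathbb Z$ we write $|x-y|$ for the periodic distance, $B_R(x)$ for the open ball, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Fock space is
\[
 \FF=\bigoplus_{N\ge0}\HH_N,\qquad \HH_N=\mathfrak h^{\wedge N},\qquad \mathfrak h=L^2(\TT).
\]
The annihilation and creation operators $a^-(f)=a(f)$ and $a^+(f)=a^*(f)$ obey the canonical anticommutation relations (CAR) and have norm $\|f\|$. We write $\dG$ for second quantization, $\NN_\Lambda=\dG(\one_\Lambda)$ for the number of particles in $\Lambda\subset\TT$, and $\NN=\NN_{\TT}$.

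The potential $W$ is the $L$-periodization of a fixed smooth, even, nonnegative function supported in $(-r_0,r_0)$. The operator \eqref{eq:H} is self-adjoint on $H^2(\TT^N)\cap\HH_N$. We set $H=\bigoplus_NH_N$, with $H_0=0$, and $\tau_t^H(A)=e^{\ii tH}Ae^{-\ii tH}$.

\subsection{Local energy moments}

Let $\eta$ be the periodization of a fixed even function with values in $[0,1]$ and smooth square root, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For an integer point $j\in\TT$ put
\[
 \eta_j=\eta(\cdot-j),\qquad B_j^W=B_{2+r_0}(j),\qquad \NN_j=\NN_{B_j^W}.
\]

\begin{definition}[Local energy and local moments]
The operator $\EE_j\ge0$ vanishes on the vacuum. On $\HH_N$ it is given by the closure of the form
\begin{equation}\label{eq:form}
 \sum_{i}\int\eta_j(x_i)|\partial_i\psi|^2
 +\frac12\sum_{i<l}\int\bigl(\eta_j(x_i)+\eta_j(x_l)\bigr)W(x_i-x_l)|\psi|^2
\end{equation}
on smooth $\psi$. For a state $\rho$ on $\FF$, that is, $\rho\ge0$ with $\Tr\rho=1$, and for $p>0$, let
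\[
 M_p(\rho)=1+\max_j\Tr\rho\,(\EE_j^p+\NN_j^p).
\]
\end{definition}
Here $\Tr\rho G=\|G^{1/2}\rho^{1/2}\|_2^2\in[0,\infty]$ for $G\ge0$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\subsection{Main result}

The following is \cite[Theorem~1.4]{LLS26}, with the dependence on the test functions written out.

\begin{theorem}[Main result]\label{thm:main}
For every integer $k\ge1$ there are $c_k,C_k>0$, depending only on $k,W,r_0,\sqrt\eta$, with the following property. Let $x,y\in\TT$, and let $f_x,f_y\in C^\infty(\TT)$ be supported in $B_1(x)$ and $B_1(y)$. Then, for all states $\rho$ with $M_{2k+6}(\rho)<\infty$, all $\sigma,\nu\in\{-,+\}$ and all $t\in\mathbb R$,
\[
 \|\{\tau_t^H(a^\sigma(f_x)),a^\nu(f_y)\}\rho^{1/2}\|_2
 \le C_k\|f_x\|_{H^{2k+4}}\|f_y\|_{H^{2k+4}}\,M_{2k+6}(\rho)^{1/2}\frac{e^{c_k|t|}}{\langle x-y\rangle^k}.
\]
\end{theorem}

\subsection{Generalization to polynomial observables}

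For $\epsilon\in\{0,1\}$, let $\mathfrak P^\epsilon(\Lambda)$ be the span of the products $a^{\sigma_1}(f_1)\cdots a^{\sigma_n}(f_n)$ with $n\equiv\epsilon\pmod 2$ and smooth $f_i$ supported in $\Lambda$. For operators of parities $\epsilon$ and $\delta$ we write $[A,B]_{\rm gr}=AB-(-1)^{\epsilon\delta}BA$. The same argument gives \cite[Theorem~1.5]{LLS26}.

\begin{theorem}[Polynomial observables]\label{thm:poly}
Let $A\in\mathfrak P^\epsilon(B_1(x))$ and $B\in\mathfrak P^\delta(B_1(y))$. In the setting of Theorem~\ref{thm:main},
\[
 \|[\tau_t^H(A),B]_{\rm gr}\,\rho^{1/2}\|_2
 \le C_kC_AC_B\,M_{2k+6}(\rho)^{1/2}\frac{e^{c_k|t|}}{\langle x-y\rangle^k}.
\]
The constants $C_A,C_B$ depend only on the polynomial expressions for $A,B$ and on the $H^{2k+4}$ norms of their test functions.
\end{theorem}

\subsection{Proof strategy}\label{ssec:strategy}

A proof by truncation has two parts. One removes high momenta, which gives a finite velocity, and one shows that the true evolution rarely produces such momenta. In \cite{LLS26} the second part is done locally in space. The commutator of a spatial weight with the Laplacian costs a power of the momentum, and the MALOs are designed to absorb this loss.

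We do the second part globally. We use a Sobolev norm $\|\psi\|_*$ with no spatial weight. The free evolution preserves it, and the interaction makes it grow at most exponentially. We can then replace $H$, on the whole torus, by a finite lattice Hamiltonian of mesh $h$ and velocity $O(h^{-2})$. Taking $h\sim R^{-1/2}$ gives an operator $A_R$, supported in $B_R(x)$, such that for fixed $t$
\[
 \|(\tau_t^H(A)-A_R)\psi\|\lesssim R^{-k-1}\|\psi\|_*.
\]

At positive density $\|\psi\|_*$ is of order $L$, so this bound is not yet uniform in the volume. However, \textit{an operator supported in a ball of radius $R$ does not notice if we delete the particles away from that ball}, and after the deletion the norm is of order $R$. This does not apply to $\tau_t^H(A)-A_R$, which is not local. It does apply to $A_{2R}-A_R$. Each such increment therefore has size $R^{-k}$ in the state $\rho$, and we sum over dyadic $R$.

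Several ingredients come from earlier work. From \cite{LLS26} we take the key observation that in one dimension the Pauli principle closes a Gr\"onwall inequality for momentum moments. We also follow that paper in the CAR computation behind \eqref{eq:insertion} and in the splitting \eqref{eq:split} of the local energy. Balancing a truncation error against a velocity is the method used for lattice bosons \cite{KS21,KVS24,LR26}. Our exclusion estimate is a local one in the style of Dyson and Lenard \cite{DL67}; see \cite{LNP16} for higher derivatives. Deleting particles is the geometric localization of states of \cite{DG99,Amm04,Lew11}. An isometry of the same type is used in \cite{LLS26} to rewrite the Hamiltonian. Finally, comparing the dynamics of successive finite regions is an old device for infinite classical systems, see e.g.\ \cite{MPPT78,BCDM07}, and Lemma~\ref{lem:lattice} is a form of the standard lattice LRB \cite{LR72,NSY18}. All of these steps are proved below.

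\begin{remark}[Where the assumptions enter]
Lemma~\ref{lem:exclusion} says that the number of neighbours of a particle costs one derivative. This is specific to fermions in one dimension, so our proof has the same restriction as that of \cite{LLS26}. The sign of $W$ is used only in Section~\ref{sec:static}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:reduction} defines the norm $\|\cdot\|_*$, states three propositions about it, and deduces both theorems. Sections~\ref{sec:propagation}, \ref{sec:static} and~\ref{sec:lattice} prove one proposition each.

\section{The global Sobolev norm and proof of the main result}\label{sec:reduction}

\subsection{Definition of the norm}

From now on $k$ is fixed and
\[
 m=2k+4.
\]
The letters $C,c$ denote constants that depend only on $k,W,r_0,\sqrt\eta$. For $\phi\in L^2(\TT^N)$ we measure regularity in the first variable only:
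\[
 \|\phi\|_{(m)}^2=\|\phi\|^2+\|\partial_1^m\phi\|^2\in[0,\infty].
\]
For $N=1$ we take this as the $H^m$ norm.

\begin{definition}[Global Sobolev norm]
Let $K=\dG(1+\partial^{2m})$ and $S=1+\NN K$. For $\psi=(\psi_N)_N\in\FF$, set
\[
 \|\psi\|_*^2=\|S^{1/2}\psi\|^2=\|\psi\|^2+\sum_{N\ge1}N^2\|\psi_N\|_{(m)}^2.
\]
\end{definition}

Let $\DD\subset\FF$ consist of the vectors with finitely many nonzero components, all of them smooth. It contains the Slater determinants of plane waves, which are an eigenbasis of $S$, so it is a core for $S^{1/2}$. It is invariant under $a^\pm(f)$ for smooth $f$. Since $W$ is smooth, $\Dom(H_N^n)=H^{2n}(\TT^N)\cap\HH_N$ for all $n$. Hence $e^{-\ii tH}$ preserves $\DD$, and its orbits in $\DD$ are differentiable in every Sobolev norm.

For $\Lambda\subset\TT$, let $\Alg(\Lambda)$ be the unital $C^*$-algebra generated by the $a(u)$ with $u\in L^2(\Lambda)$. By the CAR, the graded commutator of two operators of definite parity vanishes if they belong to the algebras of disjoint sets.

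\subsection{Key facts about the norm}

\begin{proposition}[Propagation]\label{prop:propagation}
For $\psi\in\DD$, $t\in\mathbb R$ and $f\in C^\infty(\TT)$,
\begin{align}
 \|e^{-\ii tH}\psi\|_*&\le e^{c|t|}\|\psi\|_*,\label{eq:propagation}\\
 \|a^\pm(f)\psi\|_*&\le3\|f\|_{H^m}\|\psi\|_*.\label{eq:insertion}
\end{align}
\end{proposition}

By \eqref{eq:insertion}, each $A\in\mathfrak P^\epsilon(\TT)$ admits a constant $C_A$, of the kind described in Theorem~\ref{thm:poly}, such that
\begin{equation}\label{eq:CA}
 \|A\|\le C_A,\qquad \|A\psi\|_*\le C_A\|\psi\|_*\quad(\psi\in\DD).
\end{equation}
For $A=a^\pm(f)$ we take $C_A=3\|f\|_{H^m}$.

\begin{proposition}[Initial comparison]\label{prop:comparison}
Let $R\ge1$ and $X\in\Alg(B_R(x))$. If $\|X\psi\|\le\gamma\|\psi\|_*$ for all $\psi\in\DD$, then every state with $M_{m+2}(\rho)<\infty$ satisfies
\[
 \|X\rho^{1/2}\|_2\le C\gamma R\,M_{m+2}(\rho)^{1/2}.
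\]
\end{proposition}

\begin{proposition}[Approximation by a local observable]\label{prop:approx}
Let $A\in\mathfrak P^\epsilon(B_1(x))$, $t\in\mathbb R$ and $R\ge1$. There is $A_R\in\Alg(B_R(x))$ of parity $\epsilon$ such that $\|A_R\|\le\|A\|$ and
\[
 \|(\tau_t^H(A)-A_R)\psi\|\le CC_Ae^{c|t|}R^{-k-1}\|\psi\|_*\qquad(\psi\in\DD).
\]
\end{proposition}

In the last two propositions there is no upper bound on $R$. The ball may be all of $\TT$.

\subsection{Proof of the main result from the key facts}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:poly}]
The first theorem is the case $A=a^\sigma(f_x)$, $B=a^\nu(f_y)$ of the second. Put $Y=[\tau_t^H(A),B]_{\rm gr}$ and $R_0=|x-y|-1$. If $R_0<1$, the claim follows from $\|Y\|\le2C_AC_B$. So let $R_0\ge1$, in which case $\langle x-y\rangle\le3R_0$.

For $R\ge R_0$ put $Y_R=[A_R,B]_{\rm gr}$. Applying Proposition~\ref{prop:approx} to $\psi$ and to $B\psi$, and using \eqref{eq:CA}, we get
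\begin{equation}\label{eq:YR}
 \|(Y-Y_R)\psi\|\le\kappa R^{-k-1}\|\psi\|_*\quad(\psi\in\DD),\qquad\kappa=CC_AC_Be^{c|t|}.
\end{equation}
The $Y_R$ are uniformly bounded, so they converge strongly to $Y$ as $R\to\infty$. Therefore $Y_R\rho^{1/2}\to Y\rho^{1/2}$ in Hilbert--Schmidt norm. Also $Y_{R_0}=0$, because $B_{R_0}(x)$ and $B_1(y)$ are disjoint.

For $R\ge R_0$ we have $B_1(y)\subset B_{3R}(x)$, so $Y_{2R}-Y_R\in\Alg(B_{3R}(x))$. By \eqref{eq:YR}, Proposition~\ref{prop:comparison} applies to this operator with $\gamma=2\kappa R^{-k-1}$. Summing over $R=R_0,2R_0,4R_0,\dots$ gives
\[
 \|Y\rho^{1/2}\|_2\le\sum_R\|(Y_{2R}-Y_R)\rho^{1/2}\|_2
 \le C\kappa M_{m+2}(\rho)^{1/2}\sum_RR^{-k}
 \le C\kappa M_{2k+6}(\rho)^{1/2}R_0^{-k}.\qedhere
\]
\end{proof}

\section{Propagation estimates}\label{sec:propagation}

In this section we prove Proposition~\ref{prop:propagation}.

\subsection{Exclusion estimate}

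For $1/h\in\mathbb N$, the \emph{$h$-cells} are the intervals $[nh,(n+1)h)\subset\TT$ with $n\in\mathbb Z$. They subdivide the \emph{unit cells} ($h=1$). Let $P_h$ be the orthogonal projection in $\mathfrak h$ onto the functions that are polynomials of degree less than $m$ on each $h$-cell. If $I$ is a union of $h$-cells, $u$ is smooth and $0\le r\le m$, then, with norms in $L^2(I)$,
\begin{align}
 \|(1-P_h)u\|&\le h^r\|\partial^ru\|,\label{eq:taylor}\\
 h^{2r}\|\partial^ru\|^2&\le C\bigl(\|u\|^2+h^{2m}\|\partial^mu\|^2\bigr).\label{eq:interp}
\end{align}
By scaling and summing over cells, it suffices to check these for $h=1$ and $I=[0,1)$, where $u\mapsto\int_0^\cdot u$ is a contraction. For \eqref{eq:taylor}, subtract the Taylor polynomial of degree $r-1$. For \eqref{eq:interp}, subtract the one of degree $m-1$ and use that all norms on such polynomials are equivalent.

A \emph{box} $Q\subset\TT^N$ is a product of $N$ unit cells, and $\|\cdot\|_Q$ is the norm of $L^2(Q)$. We call particle $l$ a \emph{neighbour} of particle $i$ if the unit cells containing $x_l$ and $x_i$ are at distance at most $r_0$. Let $n_i\ge1$ be the number of neighbours of $i$, itself included. The function $n_i$ is constant on each box, and only neighbours interact.

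\begin{lemma}[Exclusion]\label{lem:exclusion}
For $N\ge1$, smooth $\psi\in\HH_N$ and $0\le r<m$,
\[
 \|n_1\partial_1^r\psi\|\le C\|\psi\|_{(m)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Interpolation.} On each box, apply \eqref{eq:interp} in the variable $x_1$ with $h=1/n_1$, and multiply by $n_1^{2m}$. Since $n_1\le n_1^{m-r}$, summing over the boxes gives
\[
 \|n_1\partial_1^r\psi\|^2\le C\bigl(\|n_1^m\psi\|^2+\|\partial_1^m\psi\|^2\bigr).
\]
It remains to bound $\|n_1^m\psi\|$. Let $\mu_I$ be the number of particles in the unit cell $I$. Each unit cell is within distance $r_0$ of at most $C$ others, and $\mu_I\mu_{I'}^{2m}\le\mu_I^{2m+1}+\mu_{I'}^{2m+1}$. Hence $\sum_in_i^{2m}\le C\sum_I\mu_I^{2m+1}$ pointwise. As $|\psi|^2$ is symmetric,
\begin{equation}\label{eq:occupation}
 N\|n_1^m\psi\|^2\le C\sum_Q\sum_I\mu_I(Q)^{2m+1}\|\psi\|_Q^2.
\end{equation}

\emph{Step 2: The Pauli principle in one cell.} Fix $Q$ and $I$, and put $\mu=\mu_I(Q)$. Let $\sum'$ run over the $\mu$ indices $i$ with $x_i\in I$. On $Q$ the function $\psi$ is antisymmetric in these variables, and $P_h$ has rank $m/h$ on $L^2(I)$. So $\sum'\|(P_h)_i\psi\|_Q^2\le(m/h)\|\psi\|_Q^2$, and \eqref{eq:taylor} yields
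\[
 \Bigl(\mu-\frac mh\Bigr)\|\psi\|_Q^2\le{\sum}'\|(1-P_h)_i\psi\|_Q^2\le h^{2m}{\sum}'\|\partial_i^m\psi\|_Q^2.
\]
If $\mu\ge2m$, we choose $1/h=\lfloor\mu/(2m)\rfloor\ge\mu/(4m)$ and obtain
\[
 \mu^{2m+1}\|\psi\|_Q^2\le C\,{\sum}'\bigl(\|\psi\|_Q^2+\|\partial_i^m\psi\|_Q^2\bigr).
\]
For $\mu<2m$ this inequality is trivial. Summing it over $I$ and $Q$ bounds the right side of \eqref{eq:occupation} by $CN\|\psi\|_{(m)}^2$.
\end{proof}

\subsection{Proof of the propagation estimate}

\begin{proof}[Proof of Proposition~\ref{prop:propagation}]
Both operators map distinct sectors to orthogonal ones, so we may take a smooth $\psi\in\HH_N$.

For \eqref{eq:propagation}, let $N\ge1$ and $\psi_t=e^{-\ii tH}\psi$. The Laplacian commutes with $\partial_1^m$, and $|\partial_1^rV|\le Cn_1$ for $1\le r\le m$. The Leibniz rule and Lemma~\ref{lem:exclusion} give
\[
 \Bigl|\frac{\dd}{\dd t}\|\psi_t\|_{(m)}^2\Bigr|
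 =2\bigl|\operatorname{Im}\langle\partial_1^m\psi_t,[\partial_1^m,V]\psi_t\rangle\bigr|
 \le C\|\psi_t\|_{(m)}\sum_{r<m}\|n_1\partial_1^r\psi_t\|
 \le C\|\psi_t\|_{(m)}^2.
\]
Now apply Gr\"onwall's inequality.

For \eqref{eq:insertion}, write $\|K^{1/2}\psi\|^2=\sum_\xi(1+\xi^{2m})\|a(e_\xi)\psi\|^2$, where $e_\xi$ are the normalized plane waves. By the CAR, $\|a(e_\xi)a^\pm(f)\psi\|\le\|f\|\|a(e_\xi)\psi\|+|\langle e_\xi,f\rangle|\|\psi\|$. Hence
\[
 \|K^{1/2}a^\pm(f)\psi\|^2\le2\|f\|_{H^m}^2\langle\psi,(K+1)\psi\rangle.
\]
The vector $a^\pm(f)\psi$ has at most $N+1$ particles, and $(\NN+1)(K+1)\le4S$ because $K\ge\NN$. So $\|a^\pm(f)\psi\|_*^2\le9\|f\|_{H^m}^2\|\psi\|_*^2$.
\end{proof}

\section{Initial comparison with local moments}\label{sec:static}

In this section we prove Proposition~\ref{prop:comparison}. No dynamics is involved. Closing the form \eqref{eq:form} on all of $C^\infty(\TT^N)$ defines an operator on $L^2(\TT^N)$. It commutes with permutations and restricts to $\EE_j$ on $\HH_N$, so we denote it by $\EE_j$ as well. Likewise $\NN_\Lambda=\sum_i\one_\Lambda(x_i)$ acts on $L^2(\TT^N)$. Put
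\[
 F_j=1+\EE_j+\NN_j.
\]

\begin{lemma}[Local derivative estimate]\label{lem:local}
Let $N\ge1$ and let $j\in\TT$ be an integer point.
\begin{itemize}
\item[(i)] For every measurable $\Lambda\supset B_2(j)$, the projections $\one_\Lambda(x_i)$ commute with the spectral projections of $\EE_j$.
\item[(ii)] For $\phi\in\Dom(F_j^{m/2})\subset L^2(\TT^N)$ and $0\le r\le m$, the weak derivative $\partial_1^r\phi$ exists on $\{x_1\in B_1(j)\}$, and $\|\one_{B_1(j)}(x_1)\partial_1^r\phi\|\le C\|F_j^{m/2}\phi\|$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
\emph{Step 1: Deleting the distant particles.} Mollify the indicator of $B_{R+1}(x)$ to obtain a smooth $\chi\colon\TT\to[0,1]$ that equals $1$ on $B_R(x)$, is supported in $B_{R+2}(x)$, and satisfies $\|\chi\|_{C^m}\le C$. Consider the isometries
\[
 J\colon\mathfrak h\to\mathfrak h\oplus\mathfrak h,\quad Ju=\chi u\oplus\sqrt{1-\chi^2}\,u,\qquad
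 U=\bigoplus_NJ^{\otimes N}\colon\FF\to\FF\otimes\FF.
\]
Here we make the usual identification of the Fock space over $\mathfrak h\oplus\mathfrak h$ with $\FF\otimes\FF$, under which $a^\pm(u\oplus0)=a^\pm(u)\otimes1$. For $u\in L^2(B_R(x))$ we have $Ju=u\oplus0$, and so $Ua^\pm(u)=a^\pm(Ju)U=(a^\pm(u)\otimes1)U$. It follows that $UX=(X\otimes1)U$. The hypothesis says that $\|XS^{-1/2}\|\le\gamma$. Therefore, for every $\psi\in\FF$,
\[
 \|X\psi\|=\|(X\otimes1)U\psi\|\le\gamma\|(S^{1/2}\otimes1)U\psi\|,
\]
whenever the last norm is finite. On $N$-particle vectors over $\mathfrak h\oplus\mathfrak h$,
\[
 S\otimes1=1+\sum_i\bigl((1+\partial^{2m})\oplus0\bigr)_i\Bigl(1+\sum_{l\ne i}(1\oplus0)_l\Bigr).
\]
Since $J^*(1\oplus0)J=\chi^2$, antisymmetry gives
\begin{equation}\label{eq:deleted}
 \|(S^{1/2}\otimes1)U\psi\|^2=\|\psi\|^2+\sum_{N\ge1}N\|\chi(x_1)w^{1/2}\psi_N\|_{(m)}^2,\qquad
 w=1+\sum_{l\ge2}\chi(x_l)^2.
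\end{equation}

\emph{Step 2: The norm of what remains.} Let $\psi$ be an eigenvector of $\rho$ with positive eigenvalue, so that $\psi\in\Dom(F_j^{m/2})$ for all $j$. Below, $j$ runs over the at most $CR$ integer points of $B_{R+3}(x)$. The balls $B_1(j)$ cover $\supp\chi$, and all $B_j^W$ lie in $\Lambda=B_{R+r_0+5}(x)$.

On $\{x_1\in B_1(j)\}$, the function $\one_{B_j^W}(x_1)\NN_\Lambda$ does not depend on $x_1$ and is at least $w$. We use the Leibniz rule, and then Lemma~\ref{lem:local}(ii) with $\phi=\one_{B_j^W}(x_1)\NN_\Lambda^{1/2}\psi_N$:
\[
 N\|\chi(x_1)w^{1/2}\psi_N\|_{(m)}^2
 \le C\sum_jN\|F_j^{m/2}\one_{B_j^W}(x_1)\NN_\Lambda^{1/2}\psi_N\|^2
 =C\sum_j\|\NN_j^{1/2}\NN_\Lambda^{1/2}F_j^{m/2}\psi_N\|^2.
\]
The equality follows from Lemma~\ref{lem:local}(i) and antisymmetry. The operators $\EE_j,\NN_j,\NN_\Lambda$ commute, so
\[
 \NN_j\NN_\Lambda F_j^m\le R\bigl((\NN_\Lambda/R)^{m+2}+F_j^{m+2}\bigr).
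\]
The set $\Lambda$ is covered by at most $CR$ of the sets $B^W_{j'}$. By convexity, both terms in the bracket therefore have expectation at most $CM_{m+2}(\rho)$ in $\rho$. We insert these bounds in \eqref{eq:deleted} and sum over an eigenbasis of $\rho$, weighted by the eigenvalues. By Step~1,
\[
 \|X\rho^{1/2}\|_2^2\le\gamma^2\Bigl(1+C\sum_jR\,M_{m+2}(\rho)\Bigr)\le C\gamma^2R^2M_{m+2}(\rho).\qedhere
\]
\end{proof}

\subsection{Proof of the local derivative estimate}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
\emph{Step 1: A local momentum operator.} Let $\varphi_s$ be the flow on $\TT$ of the smooth vector field $\theta=\sqrt{\eta_j}$. The unitary group $e^{\ii sD}u=(\varphi_s')^{1/2}\,u\circ\varphi_s$ preserves $C^\infty(\TT)$, and there its generator is
\[
 D=-\ii\bigl(\theta\partial+\tfrac12\theta'\bigr).
\]
A dense subspace that is invariant under a unitary group, and lies in the domain of its generator, is a core for the generator \cite[Theorem~VIII.10]{RS80}. So $C^\infty(\TT)$ is a core for $D$. Integration by parts gives
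\[
 \int\eta_j|u'|^2=\|Du\|^2+\langle u,qu\rangle,\qquad q=\tfrac12(\theta\theta')'-\tfrac14(\theta')^2,
\]
for smooth $u$. Hence $\EE_j$ is $\sum_iD_i^2$ plus a bounded multiplication operator. The flow fixes every point outside $B_2(j)$, so $\one_\Lambda$ commutes with $e^{\ii sD}$ whenever $\Lambda\supset B_2(j)$. This proves~(i).

On $B_1(j)$ we have $\theta=1$. Testing against functions supported there shows that $D_1^r\phi=(-\ii\partial_1)^r\phi$ weakly on $\{x_1\in B_1(j)\}$, for $\phi\in\Dom(D_1^r)$. With $\Theta=1+D_1^2$, part~(ii) thus follows from the case $n=m/2$ of
\begin{equation}\label{eq:induction}
 \Dom(F_j^n)\subset\Dom(\Theta^n),\qquad\|\Theta^n\phi\|\le C\|F_j^n\phi\|\qquad(n=0,1,\dots,m/2).
\end{equation}

\emph{Step 2: Induction.} Split
\begin{equation}\label{eq:split}
 \EE_j=D_1^2+G+v,\qquad v=q(x_1)+\frac12\sum_{l\ge2}\bigl(\eta_j(x_1)+\eta_j(x_l)\bigr)W(x_1-x_l).
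\end{equation}
Here $G\ge0$ is the local energy of the particles $2,\dots,N$, which does not act on $x_1$. All these operators commute with $\NN_j$, so we may work in an eigenspace $\NN_j=\mu$. If $x_l\notin B_j^W$, the $l$th term of $v$ vanishes for all $x_1$. On our eigenspace, the functions $(\theta\partial_1)^rv$ with $r\le m$ are therefore bounded by $C(1+\mu)$. Iterating the identity $D_1v\phi=vD_1\phi-\ii(\theta\partial_1v)\phi$ shows that $v$ preserves $\Dom(\Theta^n)$, with
\[
 \|\Theta^nv\phi\|\le C(1+\mu)\|\Theta^n\phi\|\qquad(n\le m/2).
\]
The case $n=0$ of \eqref{eq:induction} is trivial. Assume it for some $n<m/2$, and let $\phi\in\Dom(F_j^{n+1})$. Then $(\Theta+G)\phi=(1+\EE_j)\phi-v\phi$ lies in $\Dom(\Theta^n)$. By the joint spectral theorem for the commuting nonnegative operators $\Theta$ and $G$, we get $\phi\in\Dom(\Theta^{n+1})$ and
\[
 \|\Theta^{n+1}\phi\|\le\|\Theta^n(\Theta+G)\phi\|
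 \le C\|F_j^n(1+\EE_j)\phi\|+C(1+\mu)\|F_j^n\phi\|\le C\|F_j^{n+1}\phi\|.\qedhere
\]
\end{proof}

\section{LRB through a lattice approximation}\label{sec:lattice}

In this section we prove Proposition~\ref{prop:approx}. We first replace $H$ by a finite lattice Hamiltonian, then remove its distant couplings, and finally choose the mesh.

\subsection{Restriction to finitely many modes}

Let $1/h\in\mathbb N$ and $P=P_h$. We replace $-\partial^2$ by a finite difference operator of high order. Let $\omega(\xi)$ be the Taylor polynomial of degree $m$ of $\arcsin^2$ at $0$, evaluated at $\sin\xi$. This is a real trigonometric polynomial of degree at most $m$, and $|\omega(\xi)-\xi^2|\le C|\xi|^m$ for all $\xi\in\mathbb R$. Set $T=h^{-2}\omega(-\ii h\partial)$. This operator is a linear combination of the translations by $nh$ with $|n|\le m$, so it commutes with $P$. Using $\|T\|\le Ch^{-2}$ and \eqref{eq:taylor}, we find for smooth $u$ that
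\begin{equation}\label{eq:kinetic}
 \|(-\partial^2-PTP)u\|\le\|(-\partial^2-T)u\|+\|T(1-P)u\|\le Ch^{m-2}\|\partial^mu\|.
\end{equation}
With $W_{il}=W(x_i-x_l)$, we define the lattice Hamiltonian $\widehat H$ on each sector by
\[
 \widehat H=\sum_i(PTP)_i+\widehat V,\qquad\widehat V=\sum_{i<l}P_iP_lW_{il}P_iP_l.
\]

\begin{lemma}[Discretization error]\label{lem:error}
For $\psi\in\DD$, we have $\|(H-\widehat H)\psi\|\le Ch^{m-2}\|\psi\|_*$.
\end{lemma}

\begin{proof}
We may take $\psi\in\HH_N$ with $N\ge1$. By \eqref{eq:kinetic}, the kinetic terms contribute at most $Ch^{m-2}N\|\psi\|_{(m)}$. For a pair $i<l$, put $\Pi=P_iP_l$ and write
\[
 W_{il}-\Pi W_{il}\Pi=(1-\Pi)W_{il}+\Pi W_{il}(1-\Pi),\qquad 1-\Pi=(1-P_i)+P_i(1-P_l).
\]
These operators act within each box $Q$. The left side of the first identity vanishes on $Q$ unless $i$ and $l$ are neighbours there. By \eqref{eq:taylor} with $r=m-1$ and the Leibniz rule,
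\[
 \|(W_{il}-\Pi W_{il}\Pi)\psi\|_Q\le Ch^{m-1}\sum_{r<m}\bigl(\|\partial_i^r\psi\|_Q+\|\partial_l^r\psi\|_Q\bigr).
\]
Summing over pairs of neighbours gives $\|(V-\widehat V)\psi\|_Q\le Ch^{m-1}\sum_i\sum_{r<m}\|n_i\partial_i^r\psi\|_Q$. We take the $\ell^2$ norm over $Q$ and use antisymmetry and Lemma~\ref{lem:exclusion}. This yields $\|(V-\widehat V)\psi\|\le Ch^{m-1}N\|\psi\|_{(m)}$. Finally, $N\|\psi\|_{(m)}\le\|\psi\|_*$.
\end{proof}

\subsection{Removal of distant couplings}

Choose an orthonormal basis $(u_\alpha)$ of the range of $P$ with $m$ functions supported in each $h$-cell, and put $a_\alpha=a(u_\alpha)$. Then $\widehat H$ is the finite sum
\[
 \widehat H=\sum\langle u_\alpha,Tu_\beta\rangle\,a_\alpha^*a_\beta
 +\frac12\sum\langle u_\alpha\otimes u_\beta,W_{12}\,u_{\alpha'}\otimes u_{\beta'}\rangle\,a_\alpha^*a_\beta^*a_{\beta'}a_{\alpha'}.
\]
In a nonzero quartic term, $\alpha,\alpha'$ belong to one cell and $\beta,\beta'$ belong to one cell. Grouping the terms by the cells they involve, we write $\widehat H=\sum_Z\Phi_Z$, where $Z$ runs over the unions of one or two $h$-cells. Each $\Phi_Z\in\Alg(Z)$ is even and self-adjoint, and
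\[
 \|\Phi_Z\|\le Ch^{-2}\,\one_{\{\diam Z\le(m+1)h\}}+C\,\one_{\{\diam Z\le r_0+2\}}.
\]
In particular, we only need sets $Z$ of diameter at most $b=r_0+m+2$.

Let $\Lambda$ be an arc made of $h$-cells, or all of $\TT$. We say that $Z$ \emph{crosses} $\Lambda$ if it has one cell in $\Lambda$ and one outside. Both cells are then within distance $\diam Z$ of an endpoint of $\Lambda$. So at most $C$ crossing sets have diameter $\le(m+1)h$, and at most $Ch^{-2}$ have diameter $\le r_0+2$. Consequently
\begin{equation}\label{eq:crossing}
 \sum_{Z\text{ crosses }\Lambda}\|\Phi_Z\|\le C_0h^{-2},
\end{equation}
with $C_0>0$ depending only on $k,W,r_0$. Put $C_1=2eC_0$.

\begin{lemma}[Lattice LRB]\label{lem:lattice}
Let $A\in\Alg(B_1(x))$ have parity $\epsilon$. For $n\ge1$ and $t\in\mathbb R$ there is $A^{(n)}(t)\in\Alg(B_{nb}(x))$, of parity $\epsilon$ and norm $\|A\|$, such that
\[
 \|\tau_t^{\widehat H}(A)-A^{(n)}(t)\|\le\|A\|\exp\bigl(C_1h^{-2}|t|-n\bigr).
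\]
\end{lemma}

\begin{proof}
We take $t\ge0$; otherwise replace $\widehat H$ by $-\widehat H$. Let $\Lambda_n$ be the union of the $h$-cells contained in $B_{nb}(x)$, so that $B_1(x)\subset\Lambda_1$. Put $A^{(0)}=0$ and, for $n\ge1$,
\[
 H^{(n)}=\sum_{Z\subset\Lambda_n}\Phi_Z,\qquad A^{(n)}(t)=e^{\ii tH^{(n)}}Ae^{-\ii tH^{(n)}}\in\Alg(\Lambda_n).
\]
Let $\delta_n(t)=\|A^{(n+1)}(t)-A^{(n)}(t)\|$, so that $\delta_0=\|A\|$.

Let $n\ge1$ and consider a term $\Phi_Z$ of $H^{(n+1)}-H^{(n)}$. It commutes with $A^{(n)}(s)$ unless $Z$ crosses $\Lambda_n$. It always commutes with $A^{(n-1)}(s)$, because $Z$ has a point outside $B_{nb}(x)$ and diameter at most $b$. Duhamel's formula and \eqref{eq:crossing} give
\[
 \delta_n(t)\le\int_0^t\|[H^{(n+1)}-H^{(n)},A^{(n)}(s)]\|\,\dd s\le2C_0h^{-2}\int_0^t\delta_{n-1}(s)\,\dd s.
\]
By induction, $\delta_n(t)\le\|A\|\lambda^n/n!$ with $\lambda=2C_0h^{-2}t$. For large $n$ we have $H^{(n)}=\widehat H$. The claim now follows from $\sum_{n'\ge n}\lambda^{n'}/n'!\le e^{e\lambda-n}$.
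\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

\begin{proof}
For $R<b$ we take $A_R=0$. Let $R\ge b$, and put $n=\lfloor R/b\rfloor\ge R/(2b)$. We take $A_R=A^{(n)}(t)$ from Lemma~\ref{lem:lattice}, with a mesh $h$ chosen in Step~2.

\emph{Step 1: Comparison of the dynamics.} For $\psi\in\DD$, Duhamel's formula, Lemma~\ref{lem:error} and \eqref{eq:propagation} give
\[
 \|(e^{-\ii tH}-e^{-\ii t\widehat H})\psi\|\le\Bigl|\int_0^t\|(H-\widehat H)e^{-\ii sH}\psi\|\,\dd s\Bigr|\le Ch^{m-2}e^{c|t|}\|\psi\|_*.
\]
We use this bound in both terms of
\[
 \tau_t^H(A)-\tau_t^{\widehat H}(A)=(e^{\ii tH}-e^{\ii t\widehat H})Ae^{-\ii tH}+e^{\ii t\widehat H}A(e^{-\ii tH}-e^{-\ii t\widehat H}).
\]
In the first term it is applied to $Ae^{-\ii tH}\psi\in\DD$, and $\|Ae^{-\ii tH}\psi\|_*\le C_Ae^{c|t|}\|\psi\|_*$ by \eqref{eq:propagation} and \eqref{eq:CA}. Adding the error from Lemma~\ref{lem:lattice} and recalling that $m-2=2k+2$, we obtain
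\[
 \|(\tau_t^H(A)-A_R)\psi\|\le CC_A\Bigl(e^{c|t|}h^{2k+2}+\exp\bigl(C_1h^{-2}|t|-n\bigr)\Bigr)\|\psi\|_*.
\]

\emph{Step 2: Choice of the mesh.} Let $1/h=\lceil\zeta^{1/2}\rceil$, where $\zeta=n/(4C_1(1+|t|))$. Then $\zeta\le h^{-2}\le2\zeta+2$, and so
\[
 h^{2k+2}\le C(1+|t|)^{k+1}n^{-k-1},\qquad C_1h^{-2}|t|-n\le2C_1|t|-\frac n2.
\]
After enlarging $c$, both error terms are at most $Ce^{c|t|}R^{-k-1}$.
\end{proof}

\end{document}
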